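\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand{\media}{\mathfrak{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the triangle inequality for power like marginal perspective costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_p$ be the marginal perspective cost generated by the power like entropy of order $p$ and by the square of a metric. We give a short proof of De Ponti's theorem that $\sqrt{H_p}$ is a metric on the cone space for every $p\geq 1$. The function $H_p$ is an infimum over one positive variable. From competitors for two sides of a triangle we build an explicit competitor for the third side, and we check it with one algebraic identity and the Cauchy-Schwarz inequality. The argument is the same for all $p>1$ and for all triangles. In particular it covers the range $p>3$, where a reduction used in the original proof is not valid.
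\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} entropy function is a convex, lower semicontinuous map $F:[0,+\infty)\to[0,+\infty]$ that vanishes at $1$. Its perspective $\hat F(\theta,r):=rF(\theta/r)$ measures the discrepancy between two masses $\theta,r>0$. In the Optimal Entropy-Transport theory of Liero, Mielke and Savar\'e \cite{LMS}, a mass $r$ located at $x_1$ is compared with a mass $t$ located at $x_2$ by moving an amount $\theta$ at a unit price $c(x_1,x_2)$ and paying for the two discrepancies. The best choice of $\theta$ gives
\begin{equation}\label{eq:def}
H(x_1,r;x_2,t):=\inf_{\theta>0}\Big\{\hat F(\theta,r)+\hat F(\theta,t)+\theta\, c(x_1,x_2)\Big\},\qquad r,t>0.
\end{equation}
The \textit{marginal perspective cost} is this function, extended to $r,t\geq0$ by taking the lower semicontinuous envelope in $(r,t)$.

We are concerned with the cost $c=d^2$, where $(X,d)$ is a metric space, and with the \textit{power like entropies}
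\begin{equation}
U_p(s):=\frac{s^p-p(s-1)-1}{p(p-1)}\quad(p>1),\qquad U_1(s):=s\ln s-s+1.
\end{equation}
The resulting function is denoted by $H_p$. It is defined on the \textit{cone} $\mathfrak C$, which is obtained from $X\times[0,+\infty)$ by collapsing $X\times\{0\}$ to a point.

If $X$ is a single point, the triangle inequality for $\sqrt{H_p}$ goes back to \"Osterreicher and Vajda \cite{Osterreicher}, \cite{OV}. For general $X$ and $p=1$, the function $H_1$ underlies the Gaussian Hellinger-Kantorovich distance of \cite{LMS}. The statement that $\sqrt{H_p}$ is a metric on $\mathfrak C$ for all $p\geq1$ is the main theorem of De Ponti \cite[Theorem 8]{DP}. His proof starts from the closed form of $H_p$ and changes the metric of $X$ in order to compare $H_p$ with the classical cone distance. It then treats separately several ranges of the distances and the three possible orderings of the masses, and in the last case it relies on sharp bounds of Kouba \cite{Kouba} for ratios of differences of power means. The change of metric fails when $p>3$ (see Remark \ref{rem:gap}), and the later work of De Ponti and Mondino \cite{DM} quotes the corresponding distances only for $1<p\leq3$. We know of no earlier complete proof for $p>3$.

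Here we prove the theorem for every $p\geq 1$ by working with the infimum \eqref{eq:def} rather than with its value. Suppose that the amounts $u$ and $v$ are moved along two sides of a triangle. For weights $\alpha+\beta=1$, we move along the third side the amount
\begin{equation}
\theta=\frac{uv}{(\alpha u^p+\beta v^p)^{1/p}}.
\end{equation}
With this choice the transport terms are compared by the Cauchy-Schwarz inequality, and the entropy terms differ by three values of $\hat U_p$ and a square. No previous metric result is needed, not even the cases $p=1$ or $X=\{x\}$.

Two ingredients are borrowed. The passage through the weighted form $C\leq A/\beta+B/\alpha$ of the inequality $\sqrt C\leq\sqrt A+\sqrt B$ is a standard device, also used in \cite[Section VII]{DP}. The merging of two power divergences into one by means of a power mean is the computation behind Sibson's information radius \cite{Sibson}. What we add is the choice of $\theta$ and the identity of Lemma \ref{lem:identity}.

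Section II proves that identity. Section III derives the known closed form of $H_p$, which we need only for the zeros of $H_p$ and for limiting cases. Section IV contains the theorem and its proof.

\section{Power like entropies}

Since $U_p(1)=U_p'(1)=0$ and $U_p''(s)=s^{p-2}>0$, the function $U_p$ is non-negative. For $p>1$ its perspective is therefore
\begin{equation}\label{eq:persp}
\hat U_p(\theta,r)=\frac{\theta^p\,r^{1-p}}{p(p-1)}+\frac rp-\frac{\theta}{p-1}\ \geq\ 0,\qquad \theta,r>0.
\end{equation}

\begin{lemma}\label{lem:identity}
Let $p>1$, and let $\alpha,\beta,u,v$ be positive numbers with $\alpha+\beta=1$. Put
\begin{equation}\label{eq:choice}
m:=(\alpha u^p+\beta v^p)^{1/p},\qquad n:=\alpha u+\beta v,\qquad \theta:=\frac{uv}{m}.
\end{equation}
Then, for all $r,s,t>0$,
\begin{multline}\label{eq:identity}
\alpha\big[\hat U_p(u,r)+\hat U_p(u,s)\big]+\beta\big[\hat U_p(v,s)+\hat U_p(v,t)\big]-\alpha\beta\big[\hat U_p(\theta,r)+\hat U_p(\theta,t)\big]\\
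=\alpha^2\,\hat U_p\Big(\frac{u^2}{m},r\Big)+\hat U_p(m,s)+\beta^2\,\hat U_p\Big(\frac{v^2}{m},t\Big)+\frac{(m-n)^2}{(p-1)m}.
\end{multline}
In particular, the left hand side is non-negative.
\end{lemma}

\begin{proof}
We expand both sides by \eqref{eq:persp} and compare the terms. Those in $r^{1-p}$, $s^{1-p}$, $t^{1-p}$ agree because, by the definitions of $m$ and $\theta$,
\begin{equation*}
\alpha u^p-\alpha\beta\theta^p=\alpha^2\Big(\frac{u^2}{m}\Big)^p,\qquad
\alpha u^p+\beta v^p=m^p,\qquad
\beta v^p-\alpha\beta\theta^p=\beta^2\Big(\frac{v^2}{m}\Big)^p.
\end{equation*}
Those in $r$, $s$, $t$ agree because $\alpha-\alpha\beta=\alpha^2$, $\alpha+\beta=1$ and $\beta-\alpha\beta=\beta^2$. The remaining terms, multiplied by $-(p-1)m$, are
\begin{equation*}
2mn-2\alpha\beta uv\quad\text{on the left},\qquad \alpha^2u^2+m^2+\beta^2v^2-(m-n)^2\quad\text{on the right}.
\end{equation*}
They agree because $n^2=\alpha^2u^2+2\alpha\beta uv+\beta^2v^2$.
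\end{proof}

\section{Marginal perspective cost}

For $r,t>0$ the power means are $\media_q(r,t):=\big(\frac{r^q+t^q}{2}\big)^{1/q}$ if $q\neq0$, and $\media_0(r,t):=\sqrt{rt}$. The inequality between the arithmetic and geometric means gives
\begin{equation}\label{eq:means}
\media_{1-p}(r,t)\leq\sqrt{rt}\leq\media_1(r,t),\qquad p\geq1.
\end{equation}
Hence $\media_{1-p}$ extends continuously to $[0,+\infty)^2$, with value $0$ when $rt=0$. For $\delta\geq0$ we also set
\begin{equation}
g_p(\delta):=\Big(1-(p-1)\frac{\delta^2}{2}\Big)_+^{\frac{p}{p-1}}\quad(p>1),\qquad g_1(\delta):=e^{-\delta^2/2}.
\end{equation}
This function takes values in $[0,1]$ and equals $1$ only at $\delta=0$.

\begin{lemma}\label{lem:formula}
For $p\geq1$, $x_1,x_2\in X$ and $r,t\geq0$,
\begin{equation}\label{eq:formula}
H_p(x_1,r;x_2,t)=\frac2p\Big[\media_1(r,t)-\media_{1-p}(r,t)\,g_p\big(d(x_1,x_2)\big)\Big].
\end{equation}
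In particular $H_p$ is continuous in $(r,t)$, and $H_p\to H_1$ pointwise as $p\downarrow1$.
\end{lemma}

\begin{proof}
Let $r,t>0$, and write $\delta:=d(x_1,x_2)$, $M:=\media_{1-p}(r,t)$ and $\theta=Mz$. If $p>1$, the expression minimized in \eqref{eq:def} is
\begin{equation*}
\frac{r+t}{p}+\frac{2M}{p-1}\Big(\frac{z^p}{p}-kz\Big),\qquad k:=1-(p-1)\frac{\delta^2}{2},
\end{equation*}
and $\inf_{z>0}(z^p/p-kz)=-\frac{p-1}{p}\,k_+^{p/(p-1)}$. If $p=1$, it is $r+t+2M(z\ln z-z+z\delta^2/2)$, which is smallest at $z=e^{-\delta^2/2}$. This proves \eqref{eq:formula} for $r,t>0$. The right hand side of \eqref{eq:formula} is continuous on $[0,+\infty)^2$, so it is also the lower semicontinuous envelope. Finally, $\media_{1-p}\to\media_0$ and $g_p\to g_1$ as $p\downarrow1$.
\end{proof}

\section{Triangle inequality on the cone}

\begin{theorem}\label{th:main}
For every metric space $(X,d)$ and every $p\geq1$, the function $\sqrt{H_p}$ is a metric on the cone $\mathfrak C$.
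\end{theorem}

\begin{proof}
\textbf{Step 1.} \textit{Symmetry and zeros.}

By \eqref{eq:formula}, $H_p$ is finite and symmetric. It is well defined on $\mathfrak C$ because $H_p(x_1,0;x_2,t)=t/p$ does not depend on $x_1$. Moreover
\begin{equation*}
\frac p2\,H_p(x_1,r;x_2,t)=\big[\media_1(r,t)-\media_{1-p}(r,t)\big]+\media_{1-p}(r,t)\big[1-g_p\big(d(x_1,x_2)\big)\big].
\end{equation*}
Both summands are non-negative. By \eqref{eq:means}, the first vanishes exactly when $r=t$. In that case the second vanishes exactly when $r=0$ or $x_1=x_2$. Thus $H_p$ is zero precisely on the diagonal of $\mathfrak C\times\mathfrak C$.

\medskip
\textbf{Step 2.} \textit{Triangle inequality for $p>1$ and positive masses.}

Let $x_1,x_2,x_3\in X$ and $r,s,t>0$. Put $a:=d(x_1,x_2)$, $b:=d(x_2,x_3)$ and
\begin{equation*}
A:=H_p(x_1,r;x_2,s),\qquad B:=H_p(x_2,s;x_3,t),\qquad C:=H_p(x_1,r;x_3,t).
\end{equation*}
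Take any $\alpha,\beta,u,v>0$ with $\alpha+\beta=1$, and define $m,n,\theta$ by \eqref{eq:choice}. The Cauchy-Schwarz inequality gives
\begin{equation*}
(a+b)^2\leq\big(\alpha ua^2+\beta vb^2\big)\Big(\frac1{\alpha u}+\frac1{\beta v}\Big)=\big(\alpha ua^2+\beta vb^2\big)\frac{n}{\alpha\beta uv}.
\end{equation*}
We have $n\leq m$ by the convexity of $z\mapsto z^p$, and $d(x_1,x_3)\leq a+b$. Therefore
\begin{equation}\label{eq:transport}
\alpha\beta\,\theta\,d^2(x_1,x_3)\leq\alpha ua^2+\beta vb^2.
\end{equation}
We use $\theta$ as a competitor in the infimum that defines $C$, and then apply Lemma \ref{lem:identity} and \eqref{eq:transport}:
\begin{align*}
\alpha\beta\,C&\leq\alpha\beta\big[\hat U_p(\theta,r)+\hat U_p(\theta,t)+\theta\,d^2(x_1,x_3)\big]\\
&\leq\alpha\big[\hat U_p(u,r)+\hat U_p(u,s)+ua^2\big]+\beta\big[\hat U_p(v,s)+\hat U_p(v,t)+vb^2\big].
\end{align*}
The infimum of the last line over $u,v>0$ is $\alpha A+\beta B$. Hence
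\begin{equation*}
C\leq\inf_{\substack{\alpha,\beta>0\\ \alpha+\beta=1}}\Big(\frac A\beta+\frac B\alpha\Big)=\big(\sqrt A+\sqrt B\big)^2.
\end{equation*}
Here the infimum is attained at $\beta=\sqrt A/(\sqrt A+\sqrt B)$ if $AB>0$, and it is approached as $\beta\to0$ or $\alpha\to0$ otherwise.

\medskip
\textbf{Step 3.} \textit{Limiting cases.}

By Lemma \ref{lem:formula}, the inequality $\sqrt C\leq\sqrt A+\sqrt B$ extends by continuity to $r,s,t\geq0$, and then to $p=1$ by letting $p\downarrow1$.
\end{proof}

\begin{remark}
The competitor $\theta$ is the weighted mean of order $-p$ of $u$ and $v$, that is, $\theta^{-p}=\beta u^{-p}+\alpha v^{-p}$. The transport estimate \eqref{eq:transport} holds for any $\theta$ up to the weighted harmonic mean $uv/n$. The order $-p$ is chosen because it turns the coefficients of $r^{1-p}$ and $t^{1-p}$ in \eqref{eq:identity} into $p$-th powers of simple expressions.
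\end{remark}

\begin{remark}\label{rem:gap}
The proof in \cite{DP} replaces $d$ by $f_p(d)$, where $f_p:=\arccos g_p$, and it needs $f_p(d)$ to be a metric (Proposition 1 there). As $\delta\downarrow0$ we have $g_p(\delta)=1-\frac p2\delta^2+\frac p8\delta^4+O(\delta^6)$, so that
\begin{equation*}
f_p(\delta)=\sqrt p\,\delta\Big(1+\frac{p-3}{24}\,\delta^2+O(\delta^4)\Big).
\end{equation*}
For $p>3$ this gives $f_p(2\delta)>2f_p(\delta)$ when $\delta$ is small, and $f_p(d)$ is not a metric even on $X=\mathbb R$. The discrepancy comes from the concavity condition displayed in the proof of that proposition, in which $g_p$ stands in place of $g_p^2$. Theorem \ref{th:main} shows that the statement of \cite{DP} is nevertheless true in the whole range $p\geq1$.
\end{remark}

\end{document}
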